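\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\EDS}{\mathcal E_{\mathrm{DS}}}
\newcommand{\Sw}{\mathcal S}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Ih}{\mathcal I_h}
\newcommand{\Rh}{\mathcal R_h}
\newcommand{\ee}{\mathrm e}
\newcommand{\Oo}{\Omega_i^{\mathrm o}}
\newcommand{\lo}{\ell_{\mathrm o}}
\newcommand{\dov}{\delta_{\mathrm o}}
\newcommand{\dpr}{\delta_{\mathrm p}}
\newcommand{\Cd}{C_{\mathrm{data}}}
\newcommand{\CN}{\mathrm{CN}}
\newcommand{\DS}{\mathrm{DS}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Sharp overlap conditions for domain splitting]{Sharp overlap conditions for domain splitting methods for wave equations}
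\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buchholz and Maier proved that domain splitting with localized implicit prediction approximates the Crank--Nicolson scheme for the acoustic wave equation if the overlap exceeds the time step $\tau$ by a logarithmic factor. We improve their error bound to one that is attained up to a constant, with an explicit decay rate and without a lifting assumption. One-dimensional examples show that the logarithm is necessary, even for analytic data, and that the method can be exponentially unstable without it. We then remove the logarithm by a symmetric variant of the method. The variant conserves a discrete energy for every time step, mesh size $h$ and overlap. For smooth solutions, elements of degree $k$, and an overlap equal to any fixed multiple of $\tau$, its error is $\mathcal O(\tau^2+h^k)$, with no relation between $\tau$ and $h$.
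\end{abstract}
\maketitle

\section{Introduction}
Let $\Omega\subset\mathbb R^d$, $d\le3$, be a bounded Lipschitz polyhedron, and let $A,B\in L^\infty(\Omega)$ take values in $[\alpha,\beta]\subset(0,\infty)$. This paper concerns time stepping for the acoustic wave equation
\begin{equation}\label{wave}
\partial_tu=v,\qquad \partial_tv=B^{-1}\operatorname{div}(A\nabla u)+f\qquad\text{in }\Omega\times(0,T],
\end{equation}
with $u=0$ on $\partial\Omega$, initial values $u^0\in H^1_0(\Omega)$ and $v^0\in L^2(\Omega)$, and $f\in C([0,T];L^2(\Omega))$. The maximal wave speed is $\kappa=\|A/B\|_{L^\infty}^{1/2}$.

The Crank--Nicolson (CN) scheme is stable for every step size $\tau$ and mesh size $h$, at the price of a global linear system in each step. Domain splitting methods replace this system by a fixed sequence of local ones. They go back to \cite{BLR92} for parabolic problems; see \cite{DD94} for a related hyperbolic scheme. For \eqref{wave}, Buchholz and Hochbruck \cite{BH25} obtained second order for mass-lumped linear elements under a CFL-type condition. Gallistl and Maier \cite{GM23} avoided such a condition by superposing local implicit solutions, with an overlap that contains logarithmic factors.

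The closest work is that of Buchholz and Maier \cite{BM26}, who introduced \emph{domain splitting with localized implicit prediction} (DSLP). Under an assumption on boundary liftings, their main theorem bounds the distance to CN after $n$ steps by $\Cd\,n\vartheta\exp(n\vartheta)$, where
\begin{equation}\label{old}
\vartheta=C\,N^{1/2}h^{-1/2}(1+\tau/h)^3\,\rho_1^{\lo}\bigl(\rho_2^{\ell_1}+\rho_2^{\ell_2}\bigr).
\end{equation}
Here $N$ is the number of subdomains. The integers $\lo,\ell_1,\ell_2$ count the mesh layers in the subdomain overlap, the prediction overlap, and a buffer around the latter. The factors $\rho_j<1$ satisfy $|\log\rho_j|\simeq h/(\tau+h)$ with unspecified constants. The theorem thus asks for $\tau/h$ times a logarithm many layers. The experiments in \cite{BM26} drop the logarithm and still look stable and second-order accurate. One would like to know whether an overlap proportional to $\tau$ is really enough.

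We show that it is not enough for DSLP, but that it is enough for a modified scheme. First, Theorem~\ref{thm:up} replaces \eqref{old}, for the same algorithm, by
\[
\vartheta=C\,m^{1/2}\Lambda\exp\Bigl(-\frac{\delta}{\kappa\tau/2+c_0h}\Bigr).
\]
Here $\delta$ is the sum of the two overlap widths and $m\le N$ is the overlap multiplicity. The factor $\Lambda$ is $\mathcal O(1+\tau/h)$ for regular interfaces and is never larger than $(1+\tau/h)^2$. The buffer plays no role. Second, Theorem~\ref{thm:low} shows that this bound is attained, that the logarithm is needed for analytic data, and that the parameter rule of the experiments is unstable for large $\tau/h$. Third, Theorem~\ref{thm:sym} treats a symmetric scheme which conserves an energy for all parameters and has the optimal order with $\lceil\eta\tau/h\rceil$ layers, for any fixed $\eta>0$.

Several of our tools are borrowed. The error recursion for DSLP is that of \cite{BH25,BM26}. Our decay estimate sharpens the rate in the discrete Saint-Venant principle of Buchholz and D\"orner \cite{BD26} by means of Agmon weights \cite{Agm82} and superapproximation \cite{NS74}. The symmetric scheme uses a multiplicative Schwarz sweep, with the contraction argument of \cite{BPWX91}, and the weighted local projections of Diening, Storn and Tscherpel \cite{DST21}. Stabilizing the leapfrog scheme by a symmetric filter is known from regularized domain decomposition schemes \cite{Vab11} and leapfrog--Chebyshev schemes \cite{CHS20}. The new point is a local filter that is unconditionally stable and also consistent to second order at the interfaces.

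Section~\ref{sec:pre} fixes notation and Section~\ref{sec:meth} defines the two schemes. Section~\ref{sec:main} states the results and reduces the convergence theorems to three lemmas, which are proved in Sections~\ref{sec:decay}--\ref{sec:sym}. Section~\ref{sec:low} contains the lower bounds and Section~\ref{sec:disc} discusses the overlap conditions.

\section{Preliminaries}\label{sec:pre}

\subsection{Spaces and norms}
Let $V_h\subset H_0^1(\Omega)$ be the Lagrange space of degree $k\ge1$ on a shape-regular, quasi-uniform simplicial mesh with maximal cell diameter $h$. Let $V_h^-\subset V_h$ be the space of degree $k-1$, with $V_h^-=\{0\}$ for $k=1$. With $\lambda=2/\tau$, put
\[
a(u,w)=\int_\Omega A\nabla u\cdot\nabla w,\qquad b(u,w)=\int_\Omega Buw,\qquad \K=a+\lambda^2b .
\]
The associated norms are $\|\cdot\|_a$, $\|\cdot\|_b$ and $\tn{\cdot}$. A set in the index restricts the integration, and $\|\cdot\|_K$ is the $L^2(K)$-norm. Norms and adjoints of operators on $V_h$ refer to $\K$ unless stated otherwise. For $x=(u,v)$ let $\|x\|_X^2=\|u\|_a^2+\|v\|_b^2$. We write $\Rh$ and $\Pi_h$ for the $a$- and $b$-orthogonal projections onto $V_h$, and define $L_h$ on $V_h$ by $b(L_hu,w)=a(u,w)$.

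The constants $C,c>0$ depend only on $\alpha,\beta,k,\Omega$ and the mesh regularity. We use standard inverse and interpolation estimates freely \cite{EG21}. The nodal interpolation $\Ih$ is stable in $L^\infty$ and in the $W^{1,\infty}$-seminorm. By scaling, for a Lipschitz function $\eta$, a cell $K$ and $w\in\mathbb P_k$,
\begin{equation}\label{mult}
\begin{aligned}
\|\Ih(\eta w)\|_K&\le C\|\eta\|_{L^\infty(K)}\|w\|_K,\\
\|\nabla\Ih(\eta w)\|_K&\le C\|\eta\|_{L^\infty(K)}\|\nabla w\|_K+C\|\nabla\eta\|_{L^\infty(K)}\|w\|_K .
\end{aligned}
\end{equation}

\subsection{Patches}
A \emph{patch} is the interior of a union of cells. If $D$ is a union of patches, let $V_h(D)$ consist of the functions in $V_h$ that vanish on $\Omega\setminus D$. Let $P_D$ be the $\K$-orthogonal projection onto $V_h(D)$, and $d_D=\dist(\cdot,\Omega\setminus D)$. If $w\in V_h$ and $\eta w$ vanishes on $\Omega\setminus D$, then $\Ih(\eta w)\in V_h(D)$. We call $y\in V_h$ \emph{harmonic in $D$} if $P_Dy=0$.

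Overlaps are measured by Euclidean distance; $\ell$ mesh layers have width at least $c\ell h$. The relevant length scale is
\[
\sigma=\kappa\tau/2+c_0h ,
\]
where the constant $c_0\ge1$ is fixed in Lemma~\ref{lem:weight}.

\subsection{The Crank--Nicolson scheme}
Let $t_n=n\tau\le T$ and $f^n=f(t_n)$. A bar denotes the mean $\bar y^n=(y^n+y^{n-1})/2$. Unless stated otherwise, all schemes start from $x^0=(\Rh u^0,\Pi_hv^0)$.\footnote{In \cite{BM26}, $v^0$ is projected onto the space without boundary conditions. The extra component is $b$-orthogonal to $V_h$. It changes sign in every step of CN and of DSLP and cancels in their difference.} A CN step determines the increment $w\in V_h$ by
\begin{equation}\label{CN}
\K(w,\varphi)=2\lambda b(v^{n-1},\varphi)-2a(u^{n-1},\varphi)+2b(\bar f^n,\varphi),\qquad\varphi\in V_h,
\end{equation}
and sets $x^n=(u^{n-1}+w,\lambda w-v^{n-1})$. For $f=0$ this map is an isometry $R$ of $\|\cdot\|_X$. With $\Cd=\|u^0\|_a+\|v^0\|_b+T\max_n\|f^n\|_b$ we have
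\begin{equation}\label{CNstab}
\tn{w}\le2\|x^{n-1}\|_X+\tau\|\bar f^n\|_b,\qquad
\|x_\CN^n\|_X\le\|x_\CN^{n-1}\|_X+\tau\|\bar f^n\|_b\le\Cd .
\end{equation}

\section{Two domain splitting schemes}\label{sec:meth}
Both schemes use a decomposition of $\Omega$ into disjoint patches $\Omega_1,\dots,\Omega_N$.

\subsection{Localized implicit prediction}
We recall DSLP from \cite{BM26}. Let $\Oo\supset\Omega_i$ be overlapping patches and $\Gamma_i=\partial\Oo\cap\Omega$. Let $\chi_i$ be a finite element cutoff with $0\le\chi_i\le1$ and $|\nabla\chi_i|\le C/h$, equal to one on a patch $U_i\supset\Gamma_i$. Let $D_i$ be any patch containing the interior of $\supp\chi_i$. Only the right-hand side $\K(w,\cdot)$ of \eqref{CN} is used.
\begin{enumerate}[1)]
\item \textbf{Prediction.} Find $p_i\in V_h(D_i)$ with $\K(p_i,\varphi)=\K(w,\Ih(\chi_i\varphi))$ for all $\varphi\in V_h(D_i)$.
\item \textbf{Subdomain solves.} Compute $w_i=p_i+P_{\Oo}(w-p_i)$ on $\Oo$.
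\item \textbf{Averaging.} Form $\widetilde w=\zeta(\{w_i\})\in V_h$. At each node, $\zeta$ takes the mean, over the cells containing it, of the values of the functions $w_i|_{\Omega_i}$.
\end{enumerate}
The new approximation is $x_\DS^n=(u^{n-1}+\widetilde w,\lambda\widetilde w-v^{n-1})$. We define the error operator by $\EDS w=w-\widetilde w$, and the overlap widths by
\[
\dov=\min_i\dist(\Omega_i,\Omega\setminus\Oo),\qquad \dpr=\min_i\dist(\Gamma_i,\Omega\setminus U_i).
\]
Let $m$ be the largest number of sets $\Oo\cup\supp\chi_i$ that contain the same cell.

Let $\Sigma_i^{\mathrm p}$ consist of the cells on which $\chi_i$ is not constant, and $\Sigma_i$ of the cells of $\Omega_i$ that touch another subdomain. Let $\Lambda\ge1$ be the smallest number such that, for all $i$ and $\varphi\in V_h$,
\begin{equation}\label{layer}
\|\varphi\|_{b,\Sigma_i^{\mathrm p}}^2\le\Lambda h^2\tn{\varphi}^2,\qquad
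\|\varphi\|_{b,\Sigma_i}^2\le\Lambda h^2\tn{\varphi}_{\Omega_i}^2 .
\end{equation}
Trivially $\Lambda\le(1+\tau/h)^2$. Suppose that each of these layers is covered by boundedly many families of disjoint parallel segments of length at least $c\tau$, which lie in $\Omega$, respectively $\Omega_i$, and meet the layer in length $\mathcal O(h)$. This is the usual situation for Lipschitz interfaces. Integrating the inequality $\|\varphi\|_{L^\infty}^2\le C(\tau^{-1}\|\varphi\|_{L^2}^2+\tau\|\varphi'\|_{L^2}^2)$ over the segments then gives $\Lambda\le C(1+\tau/h)$.

\subsection{Symmetric domain splitting}\label{sec:SDS}
Let $\Gamma=\Omega\setminus\bigcup_i\Omega_i$. We cover $\Gamma$ by \emph{interface patches} with overlap $\delta>0$, meaning that each $x\in\Gamma$ satisfies $d_D(x)\ge\delta$ for one of these patches $D$. For instance, $\ell$ layers around each $\partial\Omega_i\cap\Omega$ give $\delta\ge c\ell h$. We sort the interface patches into $J$ classes of pairwise disjoint ones. If each patch meets only boundedly many others, $J$ is bounded independently of $N$. Let $D^{(j)}$ be the union of class $j$, let $D^{(J+1)}=\bigcup_i\Omega_i$, and put $P_j=P_{D^{(j)}}$. Applying $P_j$ amounts to independent local solves.

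The scheme also contains an explicit predictor on a scale $H\simeq\tau+h$. It is built from a piecewise linear partition of unity $\{\psi_z\}$ and spaces $W_z$ with $\psi_zW_z\subset V_h$. Fix $c_1>0$ such that $\tau\le c_1h$ implies $\|\cdot\|_a\le\lambda\|\cdot\|_b$ on $V_h$.
\begin{enumerate}
\item[(S)] If $\tau\le c_1h$, let $H=h$ and let $\psi_z$ be the hat functions of all mesh vertices. Let $W_z$ consist of the continuous piecewise polynomials $q$ of degree at most $k-1$ on $\supp\psi_z$ with $\psi_zq\in V_h$.
\item[(L)] If $\tau>c_1h$, let $H=c_2\tau$, where the constant $c_2\ge4/c_1$ is fixed in Section~\ref{sec:sym}. For $z\in H\mathbb Z^d$, let $\psi_z$ be the piecewise linear interpolant, on the given mesh, of the tensor-product hat function of $z$. It is supported in the ball $B_{2H}(z)$. Put $W_z=\mathbb R$ if this ball lies in $\Omega$, and $W_z=\{0\}$ otherwise.
\end{enumerate}
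Let $\pi_z$ be the orthogonal projection onto $W_z$ with respect to $b(\psi_z\,\cdot,\cdot)$, and set
\[
Q_0g=\sum_z\psi_z\pi_zg,\qquad Q=Q_0(I+\lambda^{-2}L_h).
\]
In case (S), $Q_0$ is the operator of \cite{DST21} with weight $B$ and boundary conditions. Since $b((I+\lambda^{-2}L_h)w,\psi_zq)=\lambda^{-2}\K(w,\psi_zq)$, the function $Qw$ is computed locally from the functional $\K(w,\cdot)$. No global coarse problem or mass matrix has to be inverted.

One step of \emph{symmetric domain splitting} (SDS) is as follows.
\begin{enumerate}[1)]
\item \textbf{Half step.} Put $u^{n-1/2}=u^{n-1}+\frac\tau2v^{n-1}$ and assemble the functional
\begin{equation}\label{acc}
\K(g,\varphi)=\lambda^2\bigl(b(\bar f^n,\varphi)-a(u^{n-1/2},\varphi)\bigr),\qquad\varphi\in V_h .
\end{equation}
\item \textbf{Prediction, subdomain solves and correction.} Starting from $\widetilde g=0$, update $\widetilde g\leftarrow\widetilde g+Y(g-\widetilde g)$ once for each entry of the list
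\[
Y=Q,\ P_1,\dots,P_J,\ P_{J+1},\ P_J,\dots,P_1,\ Q .
\]
\item \textbf{Update.} Put $v^n=v^{n-1}+\tau\widetilde g$ and $u^n=u^{n-1/2}+\frac\tau2v^n$.
\end{enumerate}
The function $g$ is never formed, since each update needs only the residual $\K(g-\widetilde g,\cdot)$. With $g$ in place of $\widetilde g$, the step would be a CN step. As the list is symmetric,
\begin{equation}\label{EE}
\widetilde g=(I-\E^*\E)g,\qquad \E=\Sw(I-Q),\qquad \Sw=(I-P_{J+1})\cdots(I-P_1).
\end{equation}

\section{Main results}\label{sec:main}
Write $E^n=\|x_\DS^n-x_\CN^n\|_X$. The first result improves the main theorem of \cite{BM26}.

\begin{theorem}[Error of DSLP]\label{thm:up}
Let $\delta=\dov+\dpr$. For all $\tau$, $h$ and $t_n\le T$,
\[
E^n\le\Cd\bigl((1+\vartheta)^n-1\bigr),\qquad \vartheta=C\,m^{1/2}\Lambda\,\ee^{-\delta/\sigma}.
\]
In particular, $E^n\le\Cd T\tau^p\exp(T\tau^p)$ if $\delta\ge\sigma\log(Cm^{1/2}\Lambda\tau^{-p-1})$.
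\end{theorem}

For the lower bounds, take $\Omega=(-1,1)$, $A=B=1$, $k=1$, $f=0$, and a uniform mesh with $h=1/M\le\tau$. Extend each subdomain by $\lo\ge1$ cells. Let $\chi_i$ be one at the nodes at most $\ell_1\ge1$ cells from $\Gamma_i$ and zero at all other nodes. Let $D_i$ extend $\supp\chi_i$ by $\ell_2\ge0$ cells. Then $\delta=(\lo+\ell_1)h$. Define
\begin{equation}\label{xi}
\nu=\frac{2h}\tau,\qquad \cosh\xi=\frac{1+\nu^2/3}{1-\nu^2/6},\quad\xi>0,\qquad \sigma_*=\frac h\xi .
\end{equation}
Thus $\xi\simeq\nu$ and $\sigma_*=\frac\tau2(1+\mathcal O(\nu^2))$.

\begin{theorem}[Lower bounds for DSLP]\label{thm:low}
In this setting the following hold.
\begin{enumerate}[a)]
\item Take three subdomains with interfaces $\pm2\ell h$, and $(\lo,\ell_1,\ell_2)=(3\ell,\ell,\ell)$. Put $\vartheta_*=(\tau/h)\ee^{-2\delta/\tau}$. Along any sequence of parameters with $\delta\le\frac12$, $\delta/\tau\to\infty$ and $\vartheta_*(\tau/h)^{1/2}\to\infty$, we eventually have $\vartheta\le C\vartheta_*$, and there are nonzero initial data with
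\[
E^n\ge\tfrac12\Cd\bigl((1+\vartheta_*/8)^n-1\bigr)\qquad\text{for all }n .
\]
\item Take $N\ge2$ subdomains of equal length, with $\tau\le1/N$ and $(\lo+\ell_1+\ell_2+1)h\le1/N$. Let $u^0=0$ and $v^0(x)=\cos(\pi x/2)$. If $\tau\le c$, then
\[
\max_{t_n\le1/2}E^n\ge c\min\bigl\{N\ee^{-\delta/\sigma_*},\,(Nh)^{1/2}\bigr\}.
\]
\item Take the subdomains $(-1,0)$ and $(0,1)$. Fix $\lo$ and $\eta>0$, and let $|\ell_j-\eta\tau/h|\le2$ for $j=1,2$. There is $c_\eta>0$ such that, whenever $\tau$ and $h/\tau$ are small enough, the DSLP step has an eigenvalue of modulus at least $1+c_\eta$.
\end{enumerate}
\end{theorem}

To state the result for SDS, we use on $H^1_0(\Omega)$ the seminorm
\[
\Nn(w)=\tau^2\|w\|_a+h^2\min_{q\in V_h^-}\|w-q\|_a\le(\tau+h)^2\|w\|_a .
\]

\begin{theorem}[Stability and convergence of SDS]\label{thm:sym}
Let $0<\theta<1$. There is a constant $C_{\theta,J}$ such that, with
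\[
\varepsilon=C_{\theta,J}\,(1+\tau/\delta)^2\,\ee^{-2\theta\delta/\sigma},
\]
the SDS approximations $x^n=(u^n,v^n)$ satisfy the following for all $\tau,h,\delta>0$ and all $N$.
\begin{enumerate}[a)]
\item There is a symmetric form $b_\star$ on $V_h$ with $0\le b_\star(w,w)\le\varepsilon(\tau+h)^2\|w\|_a^2$ such that the energy $\|x\|_\star^2=\|x\|_X^2+b_\star(v,v)$ obeys
\[
\|x^n\|_\star^2-\|x^{n-1}\|_\star^2=2\tau\,b(\bar f^n,\bar v^n).
\]
In particular, $\|x^n\|_X\le\|x^0\|_\star+\tau\sum_{j\le n}\|\bar f^j\|_b$.
\item With $g_\CN^j=(v_\CN^j-v_\CN^{j-1})/\tau$ and $C_{\mathrm{reg}}=\|g_\CN^1\|_a+\sum_{j<n}\|g_\CN^{j+1}-g_\CN^j\|_a$,
\[
\|x^n-x_\CN^n\|_X\le\varepsilon\min\bigl\{n(1+\tau/h)^2\Cd,\ (\tau+h)^2C_{\mathrm{reg}}\bigr\}.
\]
\item Let the solution $x=(u,\partial_tu)$ of \eqref{wave} satisfy $u\in W^{3,1}(0,T;H^1_0)\cap W^{4,1}(0,T;L^2)$, and start from $x^0=\Rh x(0)$. Then
\begin{align*}
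\|x^n-\Rh x(t_n)\|_X\le{}&\int_0^T\|(I-\Rh)\partial_t^2u\|_b+\frac{\tau^2}8\bigl(\|\partial_t^3u\|_a+\|\partial_t^4u\|_b\bigr)\,\mathrm dt\\
&+\varepsilon\Bigl(\Nn(\partial_t^2u(0))+\int_0^T\Nn(\partial_t^3u)\,\mathrm dt\Bigr).
\end{align*}
If also $u\in W^{2,1}(0,T;H^{k+1})\cap W^{3,1}(0,T;H^k)$ and $\delta\ge\eta\tau$ for some $\eta>0$, then
\[
\|x^n-x(t_n)\|_X\le C(u,T,\eta,J)\,(\tau^2+h^k).
\]
\end{enumerate}
\end{theorem}

\subsection{Ingredients}
Theorem~\ref{thm:up} rests on the first of the following lemmas, and Theorem~\ref{thm:sym} on the other two.

\begin{lemma}[Error of one DSLP solve]\label{lem:DS}
We have $\|\EDS\|\le Cm^{1/2}\Lambda\,\ee^{-(\dov+\dpr)/\sigma}$.
\end{lemma}

\begin{lemma}[Contraction of the sweep]\label{lem:sweep}
We have $\|\Sw\|<1$ and, for $0<\theta<1$,
\[
\varepsilon_0:=\frac{\|\Sw\|^2}{1-\|\Sw\|^2}\le C_{\theta,J}(1+\tau/\delta)^2\ee^{-2\theta\delta/\sigma}.
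\]
\end{lemma}

\begin{lemma}[Explicit predictor]\label{lem:Q}
The operator $Q$ is self-adjoint, $\|I-Q\|\le1$, and $\tau\tn{(I-Q)w}\le CH^{-1}\Nn(w)$ for $w\in V_h$.
\end{lemma}

\subsection{Proofs of the convergence results}
\begin{proof}[Proof of Theorem~\ref{thm:up}]
Let $w^n$ solve \eqref{CN} for the previous value $x_\DS^{n-1}$, and put $z^n=\EDS w^n$. The difference $e^n=x_\DS^n-x_\CN^n$ satisfies
\begin{equation}\label{rec}
e^n=Re^{n-1}-(z^n,\lambda z^n),\qquad e^0=0 .
\end{equation}
We have $\|(z,\lambda z)\|_X=\tn z$, and $\tn{w^n}\le2(E^{n-1}+\Cd)$ by \eqref{CNstab}. Hence
\[
E^n+\Cd\le(1+2\|\EDS\|)(E^{n-1}+\Cd),
\]
and Lemma~\ref{lem:DS} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
By Lemmas~\ref{lem:sweep} and~\ref{lem:Q}, $\|\E\|\le\|\Sw\|<1$. Define
\[
b_\star(w,\varphi)=\lambda^{-2}\K\bigl((I-\E\E^*)^{-1}\E w,\E\varphi\bigr).
\]
This form is symmetric and nonnegative. Since $\Nn(\varphi)\le CH^2\|\varphi\|_a$, Lemma~\ref{lem:Q} gives
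\begin{equation}\label{bstar}
|b_\star(w,\varphi)|\le\lambda^{-2}\varepsilon_0\tn{(I-Q)w}\,\tn{(I-Q)\varphi}\le C\varepsilon_0\,\Nn(w)\|\varphi\|_a .
\end{equation}
From \eqref{EE} and $(I-\E^*\E)^{-1}=I+\E^*(I-\E\E^*)^{-1}\E$ we get $\K(g,\varphi)=\K(\widetilde g,\varphi)+\lambda^2b_\star(\widetilde g,\varphi)$. We insert this in \eqref{acc} and use $\bar u^n=u^{n-1/2}+\lambda^{-2}\widetilde g$. It follows that SDS is the CN scheme with the mass form $b+b_\star$:
\begin{equation}\label{mod}
u^n-u^{n-1}=\tau\bar v^n,\qquad (b+b_\star)(v^n-v^{n-1},\varphi)+\tau a(\bar u^n,\varphi)=\tau b(\bar f^n,\varphi).
\end{equation}
Testing with $\varphi=2\bar v^n$ proves a).

Next, let $e^n=(e_u^n,e_v^n)\in V_h^2$ satisfy $e^0=0$ and
\begin{equation}\label{pert}
\begin{aligned}
e_u^n-e_u^{n-1}&=\tau\bar e_v^n+\tau r_u^n,\\
(b+b_\star)(e_v^n-e_v^{n-1},\varphi)+\tau a(\bar e_u^n,\varphi)&=\tau b(r_v^n,\varphi)-\tau b_\star(g^n,\varphi)
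\end{aligned}
\end{equation}
for all $\varphi\in V_h$, with given $r_u^n,g^n\in V_h$ and $r_v^n\in L^2(\Omega)$. Define $y^n\in V_h$ by $a(y^n,\cdot)=b_\star(g^n,\cdot)$. Adding $y^n$ to both $e_u^{n-1}$ and $e_u^n$ removes the last term in \eqref{pert}. Testing with $2\bar e_v^n$ therefore yields
\[
\|e^n+(y^n,0)\|_\star\le\|e^{n-1}+(y^n,0)\|_\star+\tau\bigl(\|r_u^n\|_a+\|r_v^n\|_b\bigr).
\]
We sum these inequalities, and bound $\|y^1\|_a$ and $\|y^{j+1}-y^j\|_a$ by \eqref{bstar}. The result is
\begin{equation}\label{pertb}
\|e^n\|_\star\le\tau\sum_{j\le n}\bigl(\|r_u^j\|_a+\|r_v^j\|_b\bigr)+C\varepsilon_0\Bigl(\Nn(g^1)+\sum_{j<n}\Nn(g^{j+1}-g^j)\Bigr).
\end{equation}

For b), the difference $x^n-x_\CN^n$ satisfies \eqref{pert} with $r_u^n=r_v^n=0$ and $g^n=g_\CN^n$. This gives the second bound. Alternatively, take $g^n=0$ and define $r_v^n\in V_h$ by $b(r_v^n,\cdot)=-b_\star(g_\CN^n,\cdot)$. By \eqref{bstar}, the inverse inequality and \eqref{CNstab}, we have $\tau\|r_v^n\|_b\le C\varepsilon_0(1+\tau/h)^2\Cd$. This gives the first bound.

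For c), we compare with the Ritz projection as in \cite{Bak76}. Let $\langle y\rangle_n$ be the integral mean of $y$ over $(t_{n-1},t_n)$. By \eqref{wave} and \eqref{mod}, the difference $x^n-\Rh x(t_n)$ satisfies \eqref{pert} with
\[
r_u^n=\Rh\bigl(\overline{\partial_tu}^{\,n}-\langle\partial_tu\rangle_n\bigr),\qquad
r_v^n=\overline{\partial_t^2u}^{\,n}-\Rh\langle\partial_t^2u\rangle_n,\qquad
g^n=\Rh\langle\partial_t^2u\rangle_n .
\]
The error bound of the trapezoidal rule gives the first integral in c). The functions $g^1-\Rh\partial_t^2u(0)$ and $g^{j+1}-g^j$ are the integrals of $\Rh\partial_t^3u$ against the hat functions of the time grid. Also $\Nn(\Rh w)\le\Nn(w)$, because $\Rh$ is an $a$-contraction that fixes $V_h^-$. So \eqref{pertb} gives the stated estimate. The last assertion follows from $\Nn(w)\le C(\tau^2+h^{k+1})\|w\|_{H^k}$, C\'ea's lemma, the Friedrichs inequality, and $\varepsilon\le C_{\theta,J}(1+1/\eta)^2$.
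\end{proof}

\section{Exponential decay of local errors}\label{sec:decay}
Let $\varrho\ge0$ be a standard mollifier of radius $\sigma$. Given a Lipschitz function $\phi$ on $\mathbb R^d$, we use the smooth weight $G=\ee^{2\phi}*\varrho$ and the weighted norm
\[
\tn w_{(\phi)}^2=\int_\Omega\ee^{2\phi}\bigl(A|\nabla w|^2+\lambda^2Bw^2\bigr).
\]

\begin{lemma}[Weighted coercivity]\label{lem:weight}
The constant $c_0$ can be chosen so that the following holds. Let $|\nabla\phi|\le\theta/\sigma$ with $0<\theta\le1$. Then $\ee^{-2}\le G\ee^{-2\phi}\le\ee^2$. For every cell $K$ and $w\in\mathbb P_k$, with $G_K=\min_KG$ and $Z=\int_KG(A|\nabla w|^2+\lambda^2Bw^2)$,
\[
\K_K(w,\Ih(Gw))\ge(1-\theta)Z,\qquad \tn{\Ih(Gw)}_K\le CG_K\tn w_K .
\]
\end{lemma}
\begin{proof}
The two-sided bound is immediate. Differentiating the convolution gives
\[
|\nabla G|\le2\theta\sigma^{-1}G,\qquad |D^2G|\le C\theta\sigma^{-2}G .
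\]
As $h\le\sigma$, we have $0\le G-G_K\le C\theta(h/\sigma)G_K$ on $K$. Since $\sigma^{-1}\le\lambda/\kappa$, the second inequality of the lemma follows from \eqref{mult}.

By the product rule and Young's inequality,
\[
|\K_K(w,Gw)-Z|=\Bigl|\int_KAw\nabla w\cdot\nabla G\Bigr|\le\frac{\theta\kappa\tau}{2\sigma}Z .
\]
Let $w_K$ be the mean of $w$ on $K$. The remainder $r=(I-\Ih)(Gw)$ can be written as
\[
r=(I-\Ih)\bigl((G-G_K)w\bigr)=(I-\Ih)\bigl((G-G_K)(w-w_K)\bigr)+w_K(I-\Ih)G .
\]
We apply \eqref{mult} to the first form. To the second we apply \eqref{mult}, the Poincar\'e inequality and the interpolation estimate for $G$. This gives
\[
\|r\|_K\le C\theta\frac h\sigma G_K\|w\|_K,\qquad
\|\nabla r\|_K\le C\theta\frac h\sigma G_K\bigl(\|\nabla w\|_K+\sigma^{-1}\|w\|_K\bigr).
\]
Hence $|\K_K(w,r)|\le C_1\theta(h/\sigma)Z$, where $C_1$ does not depend on $c_0\ge1$. With $c_0=\max\{1,C_1\}$, the two error terms add up to at most $\theta Z$.
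\end{proof}

\begin{lemma}[Saint-Venant principle with explicit rate]\label{lem:SV}
Let $\omega\subset D$ be patches with $d_D\ge r$ on $\omega$. If $y$ is harmonic in $D$, then $\tn y_\omega\le\ee^{2-r/\sigma}\tn y_D$.
\end{lemma}
\begin{proof}
We may assume $r>2\sigma$. Take $\phi=\sigma^{-1}\min\{(d_D-\sigma)_+,\,r-2\sigma\}$. Then $G=1$ on $\Omega\setminus D$ and $G=\ee^{2r/\sigma-4}$ on $\omega$. As $\Ih(Gy)-y\in V_h(D)$, we have $\tn y_D^2=\K_D(y,\Ih(Gy))$. By Lemma~\ref{lem:weight} with $\theta=1$, every cell contributes a nonnegative amount to the right-hand side. The cells of $\omega$ contribute $\ee^{2r/\sigma-4}\tn y_\omega^2$.
\end{proof}

\begin{lemma}[Change of weight]\label{lem:change}
Let $D$ be a union of patches. Let $\phi,\phi'$ have Lipschitz constant $\theta/\sigma$ with $0<\theta<1$, and agree on $\Omega\setminus D$. Then
\[
\tn{(I-P_D)y}_{(\phi)}\le\frac C{1-\theta}\tn y_{(\phi')}\qquad\text{for all }y\in V_h .
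\]
\end{lemma}
\begin{proof}
Put $y'=\Ih(\eta y)$ with $\eta=(1-d_D/\sigma)_+$. Then $y-y'\in V_h(D)$, so $(I-P_D)y=y'-p$ with $p=P_Dy'$. Since $\Ih(Gp)\in V_h(D)$, Lemma~\ref{lem:weight} gives
\[
c(1-\theta)\tn p_{(\phi)}^2\le\K(p,\Ih(Gp))=\K(y',\Ih(Gp))\le C\tn{y'}_{(\phi)}\tn p_{(\phi)} .
\]
On the support of $y'$ we have $d_D\le2\sigma$, and thus $\phi\le\phi'+4$. So \eqref{mult} gives $\tn{y'}_{(\phi)}\le C\tn y_{(\phi')}$, and the claim follows.
\end{proof}

\section{Localized prediction and averaging}
The key observation is that the whole prediction error is harmonic where the cutoff equals one. It therefore need not be split into a cutoff error and a truncation error.

\begin{proof}[Proof of Lemma~\ref{lem:DS}]
Let $w\in V_h$, $y_i=w-p_i$ and $O_i=\Oo\cup\supp\chi_i$. By \eqref{mult} and \eqref{layer}, $\tn{\Ih(\chi_ip_i)}\le C\Lambda^{1/2}\tn{p_i}$. Testing the prediction problem with $p_i$ then gives
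\[
\tn{y_i}_{O_i}\le C\Lambda^{1/2}\tn w_{O_i}.
\]
For $\varphi\in V_h(U_i)$ we have $\Ih(\chi_i\varphi)=\varphi$, so $y_i$ is harmonic in $U_i$.

The local error $z_i=w-w_i=(I-P_{\Oo})y_i$ is harmonic in $\Oo$. It minimizes $\tn\cdot_{\Oo}$ among the functions in $V_h$ that equal $y_i$ on $\Gamma_i$. Compare it with $\Ih(\eta y_i)$, where $\eta=(1-\dist(\cdot,\Gamma_i)/\sigma)_+$. By \eqref{mult}, $\tn{z_i}_{\Oo}\le C\tn{y_i}_\omega$, where $\omega$ consists of the cells of $\Oo$ at distance less than $\sigma$ from $\Gamma_i$. If $\dpr>2\sigma$, then $d_{U_i}\ge\dpr-2\sigma$ on $\omega$, and Lemma~\ref{lem:SV} gives $\tn{y_i}_\omega\le C\ee^{-\dpr/\sigma}\tn{y_i}_{O_i}$. Otherwise this bound is trivial. A second application of Lemma~\ref{lem:SV}, now to $z_i$, yields
\begin{equation}\label{zi}
\tn{z_i}_{\Omega_i}\le C\Lambda^{1/2}\ee^{-(\dov+\dpr)/\sigma}\tn w_{O_i}.
\end{equation}

Finally, $\EDS w=\zeta(\{z_i\})$ equals $z_i$ on $\Omega_i\setminus\Sigma_i$. On a cell of $\Sigma_i$, its nodal values are means of nodal values of the $z_j$ on neighboring cells of the layers $\Sigma_j$. The inverse inequality and \eqref{layer} give
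\[
\tn{\EDS w}^2\le C\sum_i\bigl(\tn{z_i}_{\Omega_i}^2+h^{-2}\|z_i\|_{b,\Sigma_i}^2\bigr)\le C\Lambda\sum_i\tn{z_i}_{\Omega_i}^2 .
\]
It remains to insert \eqref{zi} and to use $\sum_i\tn w_{O_i}^2\le m\tn w^2$.
\end{proof}

\section{The symmetric sweep and the explicit predictor}\label{sec:sym}
\begin{proof}[Proof of Lemma~\ref{lem:sweep}]
Let $d_j=\min\{d_{D^{(j)}},\delta\}$. For $w\in V_h$ put $y_0=w$ and $y_j=(I-P_j)y_{j-1}$, so that $y_{J+1}=\Sw w$.

Define $\phi_0=0$, $\phi_j=(\theta/\sigma)\max_{i\le j}d_i$ for $1\le j\le J$, and $\phi_{J+1}\equiv\theta\delta/\sigma$. Then $\phi_j=\phi_{j-1}$ on $\Omega\setminus D^{(j)}$. For $j=J+1$ this is the overlap property. Applying Lemma~\ref{lem:change} $J+1$ times gives
\begin{equation}\label{Sdecay}
\|\Sw\|\le\Bigl(\frac C{1-\theta}\Bigr)^{J+1}\ee^{-\theta\delta/\sigma}.
\end{equation}

The function $\max_{j\le J}d_j$ is $1$-Lipschitz and equals $\delta$ on $\Gamma$, and $d_{J+1}=\min\{\dist(\cdot,\Gamma),\delta\}$. Hence $\sum_jd_j\ge\delta$ on $\Omega$. The functions $\eta_j=d_j/\sum_id_i$ thus form a partition of unity with $|\nabla\eta_j|\le C_J/\delta$. By \eqref{mult}, the functions $\varphi_j=\Ih(\eta_jw)\in V_h(D^{(j)})$ satisfy
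\[
\sum_j\varphi_j=w,\qquad \tn{\varphi_j}\le C_J(1+\tau/\delta)\tn w .
\]
Put $r_j=y_{j-1}-y_j$. Orthogonality gives $\sum_j\tn{r_j}^2=\tn w^2-\tn{\Sw w}^2$ and $\K(y_j,\varphi_j)=0$. Therefore
\[
\tn w^2=\sum_j\K\Bigl(\sum_{i\le j}r_i,\varphi_j\Bigr)\le C_J(1+\tau/\delta)\tn w\bigl(\tn w^2-\tn{\Sw w}^2\bigr)^{1/2}.
\]
So $1-\|\Sw\|^2\ge c_J(1+\tau/\delta)^{-2}$. Together with \eqref{Sdecay}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Q}]
The operator $Q_0$ is $b$-self-adjoint, and
\[
[g]^2:=b(Q_0g,g)=\sum_zb(\psi_z\pi_zg,\pi_zg).
\]
Since $\psi_z\ge0$ and $\sum_z\psi_z=1$, Jensen's inequality gives
\begin{equation}\label{Jensen}
\|Q_0g\|_b\le[g],\qquad \|g-Q_0g\|_b^2\le\sum_z\min_{q\in W_z}b\bigl(\psi_z(g-q),g-q\bigr).
\end{equation}
Moreover, $\|Q_0g\|_a\le CH^{-1}[g]$. In case (S) this is the inverse inequality. In case (L) we have $H\ge4h$, the supports overlap boundedly, and $|\nabla\psi_z|\le C/H$. If $W_z=\mathbb R$, then $\psi_z\ge2^{-d}$ on the cube of side $H/2$ centered at $z$, so $b(\psi_z,1)\ge cH^d$. This proves the bound with a constant independent of $c_2$. We now fix $c_2$ so large that $\|Q_0g\|_a\le\lambda[g]$. In case (S), the same inequality holds by the choice of $c_1$. In both cases,
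\begin{equation}\label{Q0}
\tn{Q_0g}^2\le2\lambda^2[g]^2 .
\end{equation}

With $S=I+\lambda^{-2}L_h$ we have $\K(Qw,\varphi)=\lambda^2b(Q_0Sw,S\varphi)$, so $Q$ is self-adjoint. By \eqref{Q0}, $\tn{Qw}^2\le2\K(Qw,w)$, which means $\tn{w-Qw}\le\tn w$.

For $g=L_hw$ we have $[g]^2=a(Q_0g,w)\le CH^{-1}[g]\,\|w\|_a$. Hence \eqref{Q0} gives
\[
\tau\tn{(Q-Q_0)w}=\tau\lambda^{-2}\tn{Q_0g}\le C\tau^2H^{-1}\|w\|_a .
\]
It remains to prove $\tau\tn{w-Q_0w}\le CH^{-1}\Nn(w)$.

In case (S), the constant $w(z)$ belongs to $W_z$, also for boundary vertices. So \eqref{Jensen} gives $\|w-Q_0w\|_b\le Ch\|w\|_a$. As $Q_0$ fixes $V_h^-$, we may replace $w$ by $w-q$ on the right, for any $q\in V_h^-$. The claim follows since $\tau\tn\cdot\le C\|\cdot\|_b$ on $V_h$ in this case.

In case (L), extend $w$ by zero. If $\psi_z\ne0$, then
\[
\|w-\pi_zw\|_{B_{2H}(z)}\le CH\|\nabla w\|_{B_{4H}(z)} .
\]
For $W_z=\mathbb R$ this is the Poincar\'e inequality. Otherwise $B_{2H}(z)$ meets $\partial\Omega$. As $\Omega$ is Lipschitz, $w$ then vanishes on a fixed fraction of $B_{4H}(z)$, and the Friedrichs inequality applies. We use this bound in the identities
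\[
w-Q_0w=\sum_z\psi_z(w-\pi_zw),\qquad \nabla Q_0w=\sum_z(\pi_zw-w)\nabla\psi_z .
\]
We obtain $\tau\tn{w-Q_0w}\le CH\|w\|_a$, which suffices because $H=c_2\tau$.
\end{proof}

\section{Lower bounds}\label{sec:low}
This section proves Theorem~\ref{thm:low}. We identify the node $jh$ with $j$ and write $w_j$ for nodal values.

\subsection{The error operator in one dimension}
By \eqref{xi}, the matrix of $\K$ has the stencil $c_\K(-1,2\cosh\xi,-1)$, where $c_\K=(1-\nu^2/6)/h$. Let $\gamma\in\Gamma_i$ and $\ell_3=\ell_1+\ell_2+1$. In all three parts of the theorem, the component of $D_i$ containing $\gamma$ is the interval $|j-\gamma|<\ell_3$. Its discrete Green's function with pole $\gamma$ is
\[
\mathsf g_j=\frac{\sinh((\ell_3-|j-\gamma|)\xi)}{2c_\K\sinh\xi\,\cosh(\ell_3\xi)} .
\]
Thus $(p_i)_\gamma=\K(p_i,\mathsf g)=\K(w,\Ih(\chi_i\mathsf g))$. Applying the stencil to $\Ih(\chi_i\mathsf g)$, we find that the prediction error $Y_\gamma(w)=(w-p_i)_\gamma$ equals
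\begin{equation}\label{Y}
Y_\gamma(w)=\sum_\pm\Bigl(y_0\,w_{\gamma\pm(\ell_1+1)}+y_1\bigl(w_{\gamma\pm(\ell_1+1)}-w_{\gamma\pm\ell_1}\bigr)\Bigr),
\end{equation}
where
\[
y_0=\frac{\cosh((\ell_2+\frac12)\xi)}{2\cosh(\xi/2)\cosh(\ell_3\xi)}\simeq\ee^{-\ell_1\xi},\qquad
0\le y_1=\frac{\sinh(\ell_2\xi)}{2\sinh\xi\,\cosh(\ell_3\xi)}\le\frac C\nu\ee^{-\ell_1\xi}.
\]
If $\Sigma(\gamma)$ denotes the two cells that appear in \eqref{Y}, it follows that
\begin{equation}\label{Yb}
|Y_\gamma(w)|\le C\tau h^{-1/2}\ee^{-\ell_1\xi}\tn w_{\Sigma(\gamma)} .
\end{equation}
The subdomain solves and the averaging give
\begin{equation}\label{E1d}
\EDS w=\sum_i\sum_{\gamma\in\Gamma_i}Y_\gamma(w)\Psi_\gamma .
\end{equation}
Here $\Psi_\gamma\in V_h$ vanishes at the nodes outside $\overline\Omega_i$. Let $n_i$ be the number of cells of $\Oo$. At a node of $\overline\Omega_i$ that lies $j$ cells from $\gamma$, the value of $\Psi_\gamma$ is $\sinh((n_i-j)\xi)/\sinh(n_i\xi)$, halved at the two endpoints of $\Omega_i$.

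We extend all operators to complex-valued functions. For $\operatorname{Re}s>0$ put
\begin{align*}
T_s&=I-s(L_h+s^2\lambda^2)^{-1}(L_h+\lambda^2)\\
&=(1-s)\bigl(I-s(1+s)\lambda^2(L_h+s^2\lambda^2)^{-1}\bigr).
\end{align*}

\begin{lemma}[Eigenvalues of DSLP]\label{lem:eig}
If $s\ne1$ and $\EDS T_sz=z$ for some $z\neq0$, then $\mu=(1+s)/(1-s)$ is an eigenvalue of the DSLP step.
\end{lemma}
\begin{proof}
Let $u=\frac{s-1}2(L_h+s^2\lambda^2)^{-1}(L_h+\lambda^2)z\ne0$ and $v=s\lambda u$. The solution of \eqref{CN} is $w=2(L_h+\lambda^2)^{-1}(s\lambda^2-L_h)u=T_sz$. So $\widetilde w=T_sz-z=(\mu-1)u$, and $\lambda\widetilde w-v=\mu v$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:low}\,a)}
The hypotheses imply $\nu\to0$ and $\delta/\tau=\mathcal O(|\log\nu|)$. Hence $\ee^{-\delta/\sigma}$ and $\ee^{-4\ell\xi}$ are both asymptotic to $\ee^{-2\delta/\tau}=\nu\vartheta_*/2$. Since $m\le3$ and $\Lambda\le C\tau/h$, we get $\vartheta\le C\vartheta_*$. Also $\ell\xi\to\infty$, so $y_1\sim\ee^{-\ell\xi}/(2\nu)$.

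The artificial boundary points are $\pm\ell$ and $\pm5\ell$. For odd $w$, \eqref{E1d} reads
\[
\EDS w=Y_{-\ell}(w)\Phi_1+Y_{5\ell}(w)\Phi_2,\qquad \Phi_1=\Psi_{-\ell}-\Psi_\ell,\quad \Phi_2=\Psi_{5\ell}-\Psi_{-5\ell}.
\]
Both $\Phi_r$ are odd and bounded by $C\ee^{-3\ell\xi}$, and $\|\Phi_r\|_b\le C\tau^{1/2}\ee^{-3\ell\xi}$. Their increments across a cell are $\mathcal O(\nu\ee^{-3\ell\xi})$, except on the four cells adjacent to $\pm2\ell$. Among the cells of $\Sigma(-\ell)$ and $\Sigma(5\ell)$, only $[-2\ell-1,-2\ell]\subset\Sigma(-\ell)$ is exceptional. On this cell,
\[
(\Phi_r)_{-2\ell-1}-(\Phi_r)_{-2\ell}\sim\tfrac12(-1)^r\ee^{-3\ell\xi}.
\]
So \eqref{Y} gives $Y_{-\ell}(\Phi_r)\sim(-1)^r\vartheta_*/8$ and $Y_{5\ell}(\Phi_r)=o(\vartheta_*)$.

For real $s\ge1$, the spectral theorem gives
\[
\tn{s(1+s)\lambda^2(L_h+s^2\lambda^2)^{-1}\Phi_r}\le2s\lambda\|\Phi_r\|_b .
\]
By \eqref{Yb}, the value of $Y_\gamma$ on this function is $\mathcal O(s\nu^{1/2}\vartheta_*)$. For $s_0=1+16/\vartheta_*$ we have $s_0\nu^{1/2}\to0$, so this value is $o(\vartheta_*)$.

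Let $\mathsf M(s)$ be the matrix of $\EDS T_s$ on the span of $\Phi_1,\Phi_2$. We have shown that
\[
\mathsf M(s_0)\to\begin{pmatrix}2&-2\\0&0\end{pmatrix},\qquad\text{while}\qquad \mathsf M(1)=0 .
\]
Thus, eventually, $\det(I-\mathsf M(s))$ changes sign on $(1,s_0)$. Lemma~\ref{lem:eig} gives a real eigenvalue with $|\mu|=1+2/(s-1)\ge1+\vartheta_*/8$. If $x^0$ is a real eigenvector, then $E^n\ge(|\mu|^n-1)\|x^0\|_X$ and $\Cd\le2\|x^0\|_X$. \qed

\subsection{Proof of Theorem~\ref{thm:low}\,b)}
Let $g=\Ih v^0$ and $q=\ee^{-\delta/\sigma_*}=\ee^{-(\lo+\ell_1)\xi}$. Since $(\ell_1+1)h\le\frac12$ and $\tau$ is small, \eqref{Y} gives
\[
Y_\gamma(g)\ge g_\gamma(\sqrt2\,y_0-\pi hy_1)\ge c\,g_\gamma\,\ee^{-\ell_1\xi}\ge0 .
\]
As $0\le\Psi_\gamma\le\ee^{-j\xi}$ at $j$ cells from $\gamma$, we have $0\le b(\Psi_\gamma,g)\le C\tau\ee^{-\lo\xi}$. The condition $N\tau\le1$ implies $\xi M/N\ge c$. Hence $\Psi_\gamma\ge c\,\ee^{-j\xi}$ on the half of $\Omega_i$ nearest to $\gamma$. At least $N/3$ interfaces lie in $[-\frac12,\frac12]$, and $g\ge c$ within distance $1/N$ of them. For the associated points $\gamma$ we therefore have $g_\gamma\ge c$ and $b(\Psi_\gamma,g)\ge c\tau\ee^{-\lo\xi}$. With \eqref{E1d}, \eqref{Yb} and the Cauchy--Schwarz inequality, we conclude that
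\begin{equation}\label{two}
b(\EDS g,g)\ge cN\tau q,\qquad |b(\EDS w,g)|\le C\tau^2(N/h)^{1/2}q\,\tn w\quad\text{for }w\in V_h .
\end{equation}

On the uniform mesh, $L_hg=\omega^2g$ and $\Pi_hv^0=c_hg$, where $\omega\to\pi/2$ and $c_h\to1$ as $h\to0$. With $\phi=2\arctan(\omega\tau/2)$ we have $u_\CN^j=c_h\omega^{-1}\sin(j\phi)\,g$. Let $n=\lfloor1/(2\tau)\rfloor$, so that $n\phi\le1$. For $j\le n$, the $j$-th CN increment is $\alpha_jg$ with $\alpha_j\ge c\tau$. The function $w^j$ in \eqref{rec} satisfies $\tn{w^j-\alpha_jg}\le2E^{j-1}$ by \eqref{CNstab}. So \eqref{two} gives
\[
b(z^j,g)\ge N\tau^2q\bigl(c-C(Nh)^{-1/2}E^{j-1}\bigr).
\]
Hence either $E^{j-1}\ge c(Nh)^{1/2}$ for some $j\le n$, or $b(z^j,g)\ge cN\tau^2q$ for all $j\le n$.

In the second case, consider $F(u,v)=b(v+\mathrm i\omega u,g)$. It satisfies $F(Rx)=\ee^{\mathrm i\phi}F(x)$ and $|F(x)|\le C\|x\|_X$. By \eqref{rec},
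\[
CE^n\ge|\lambda+\mathrm i\omega|\,\Bigl|\sum_{j=1}^n\ee^{\mathrm i(n-j)\phi}b(z^j,g)\Bigr|\ge c\lambda n\cos(1)\,N\tau^2q\ge cNq .
\]
This proves the claim. \qed

\subsection{Proof of Theorem~\ref{thm:low}\,c)}
Define $G^s$ by $a(G^s,\varphi)+s^2\lambda^2b(G^s,\varphi)=2s\lambda\varphi(0)$ for $\varphi\in V_h$. It is holomorphic in $\operatorname{Re}s>0$, and $T_sG^1=G^1-G^s$. Let $s$ range over a compact subset of this half-plane, and let $\tau,\nu\to0$. Define $\xi_s=s\nu(1+\mathcal O(\nu^2))$ by \eqref{xi} with $s\nu$ in place of $\nu$. Then
\[
G^s_j=\frac{s\nu}{(1-s^2\nu^2/6)\sinh\xi_s}\,\frac{\sinh((M-|j|)\xi_s)}{\cosh(M\xi_s)},\qquad\operatorname{Re}(M\xi_s)\to\infty .
\]
For even $w$, \eqref{E1d} reads $\EDS w=c_*Y_{\lo}(w)G^1$ with a number $c_*\to1$.

Put $r=2\eta$, so that $\ell_1\xi,\ell_2\xi\to r$. Then
\[
y_0\to\frac{\cosh r}{2\cosh2r},\qquad \nu y_1\to\frac{\sinh r}{2\cosh2r}.
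\]
On both cells in \eqref{Y}, the values of $G^s$ tend to $\ee^{-rs}$, and the outward increments divided by $\nu$ tend to $-s\ee^{-rs}$. Therefore, locally uniformly in $s$,
\begin{equation}\label{char}
c_*Y_{\lo}(T_sG^1)-1\to\frac{(s\sinh r-\cosh r)\ee^{-rs}-\sinh2r}{\cosh2r}.
\end{equation}

With $y=r(s-\coth r)$, the limit vanishes if and only if $y\ee^{-y}=y_*$, where $y_*=2r\cosh r\,\ee^{r\coth r}>0$. Choose an integer $j$ with $2\pi j>y_*$, and consider the curve
\[
y=\omega\cot\omega+\mathrm i\omega,\qquad 2\pi j<\omega<2\pi j+\pi/2 .
\]
On it, $y\ee^{-y}=(\omega/\sin\omega)\,\ee^{-\omega\cot\omega}$ is real and tends to $0$ and $2\pi j+\pi/2$ at the two ends. So the limit in \eqref{char} has a zero $s_*$ with $\operatorname{Re}s_*>1$. By Hurwitz's theorem, the left-hand side has zeros that converge to $s_*$. Lemma~\ref{lem:eig} with $z=G^1$ gives eigenvalues whose moduli converge to $|1+s_*|/|1-s_*|>1$. \qed

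\section{Discussion on the overlap condition}\label{sec:disc}
For DSLP, Theorem~\ref{thm:low}\,a) shows that the exponential rate, the factor $\tau/h$ and the growth in $n$ in Theorem~\ref{thm:up} cannot be improved in general. Part b) shows that smoothness of the data does not remove the logarithm. For fixed $N$ and fixed $\tau/h$, convergence to CN of order $p>\frac12$ requires $\delta\ge p\sigma_*|\log\tau|-\mathcal O(\tau)$. With many subdomains, even the leading constants agree. Let $N\simeq1/(\tau\log^2\tau)$, and let $\tau/h\to\infty$ with $\log(\tau/h)=o(|\log\tau|)$. In the setting of part b), the condition
\[
\delta\ge(1+o(1))\,\frac{p+1}2\,\tau|\log\tau|
\]
is then both sufficient and necessary for order $p>0$, up to the $o(1)$ term.

Part c) covers the rule $\ell_1=\ell_2=\lceil\eta\tau/h\rceil$ used in the experiments of \cite{BM26}. For a large fixed ratio $\tau/h$, the norm of the solution operator at time $T$ grows at least like $\exp(cT/\tau)$. This is consistent with the theorem of \cite{BM26}, but it shows that DSLP is not unconditionally stable. For $\eta=1$, the limit in \eqref{char} has a zero near $0.29+13.4\,\mathrm i$, which gives $|\mu|\approx1.003$. Such growth can go unnoticed in a run of a hundred steps.

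SDS needs no overlap condition for stability, and $\lceil\eta\tau/h\rceil$ layers give the optimal order. For the data of Theorem~\ref{thm:low}\,b), $C_{\mathrm{reg}}$ is bounded, so SDS with this overlap stays within $\mathcal O(\tau^2)$ of CN. Theorem~\ref{thm:sym} also allows subdomains and patches of diameter $\mathcal O(\tau+h)$. One step then communicates only over distances $\mathcal O(\tau+h)$. For $\tau\ge h$, this is the smallest order compatible with the domain of dependence of \eqref{wave}.

The price is a sequence of $2J+3$ parallel stages per step: two explicit ones, $2J$ on the interface patches, and one on the non-overlapping subdomains. Our constants depend on $J$. We have not compared the run times of the two schemes.

\end{document}
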